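\documentclass[11pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{qst}[thm]{Question}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{nt}[thm]{Notation}

\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\IA}{\mathrm{IA}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\sys}{sys}

\begin{document}

\title{Stretch Factors and Fixed Homology in $\Out(F_n)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Answering a question of Ellenberg, Agol, Leininger, and Margalit showed that the least entropy of a genus $g$ pseudo-Anosov map fixing $k$ dimensions of homology is comparable to $(k+1)/g$. We solve the corresponding problem for fully irreducible elements of $\Out(F_n)$, where the answer is different. The least entropy is comparable to $\min\{1,\log(k+2)/(n-k+1)\}$, uniformly in $k$ and $n$. In one range of $k$ we find the exact asymptotics. We also show that the least entropy in the $c$-th term of the Johnson filtration of $\Out(F_n)$ is comparable to $\log(c+1)$, uniformly in $n$.
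\end{abstract}

\maketitle

\section{Introduction}

Let $F_n$ be the free group of rank $n\ge 3$. In this paper we determine how small the stretch factor of a fully irreducible outer automorphism of $F_n$ can be, given the amount of homology that it fixes.

\subsection{Main results}

An element $\phi\in\Out(F_n)$ is \emph{fully irreducible} if no nontrivial proper free factor has a $\phi$-periodic conjugacy class. Such a $\phi$ has a stretch factor $\lambda(\phi)>1$, and we call $\log\lambda(\phi)$ its \emph{entropy}. Write $\kappa(\phi)$ for the dimension of the subspace of $H_1(F_n;\RR)$ that $\phi$ fixes pointwise. Thus $\kappa(\phi)+1$ is the first Betti number of the mapping torus $F_n\rtimes_\phi\ZZ$. For $0\le k\le n$, set
$$L(k,n)=\min\{\log\lambda(\phi) : \phi\in\Out(F_n)\text{ is fully irreducible and }\kappa(\phi)\ge k\}.$$
The following is the $\Out(F_n)$ form of a question that Ellenberg asked for surfaces (see \cite{alm}).

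\begin{qst}
What is the order of magnitude of $L(k,n)$, as a function of both $k$ and $n$?
\end{qst}

We write $X\asymp Y$ when $X/Y$ lies between two positive absolute constants.

\begin{thmA}
For all $n\ge3$ and $0\le k\le n$,
$$L(k,n)\asymp\min\Big\{1,\ \frac{\log(k+2)}{n-k+1}\Big\}.$$
\end{thmA}

In particular, $L(k,n)$ stays bounded away from zero exactly when $n-k=O(\log n)$. Just past this threshold we can identify the constant.

\begin{thmB}
Suppose that $n\to\infty$, that $(n-k)/\log n\to\infty$, and that $n-k=n^{o(1)}$. Then
$$L(k,n)=(1+o(1))\,\frac{\log n}{n-k}.$$
\end{thmB}

One can also ask that $\phi$ act trivially on deeper nilpotent quotients. Write $F^{(1)}=F$ and $F^{(c+1)}=[F,F^{(c)}]$ for the lower central series of a group $F$. The \emph{Johnson filtration} consists of the kernels $J_c(n)$ of the maps $\Out(F_n)\to\Out(F_n/F_n^{(c+1)})$. Its first term is the Torelli subgroup $\IA_n=J_1(n)$.

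\begin{thmC}
For $n\ge3$ and $c\ge1$, let $\lambda_c(n)$ be the least stretch factor of a fully irreducible element of $J_c(n)$. Then $\log\lambda_c(n)\asymp\log(c+1)$. Moreover, $\lambda_1(n)\ge3$ for all $n\ge 3$, and $\lambda_1(n)\le5^{n/(n-2)}$ for all $n\ge7$.
\end{thmC}

Thus $\inf_n\lambda_1(n)$ lies in $[3,5]$. We do not determine its exact value.

\subsection{Context}

For a closed surface of genus $g$, Penner \cite{pen} proved that the least entropy of a pseudo-Anosov map is comparable to $1/g$. Farb, Leininger, and Margalit \cite{flm} proved that in the Torelli group it is comparable to $1$. They also bounded it above and below in each term of the Johnson filtration, independently of $g$. Ellenberg asked for an interpolation between the first two of these results. Agol, Leininger, and Margalit \cite{alm} supplied one: for maps fixing $k$ dimensions of homology, the least entropy is comparable to $(k+1)/g$.

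Theorem A agrees with the surface case at $k=0$ and $k=n$, but not in between. A pseudo-Anosov map fixing half of the homology has entropy bounded away from zero. In $\Out(F_n)$, the entropy of such an element can be as small as a constant times $(\log n)/n$. So the first Betti number of $F_n\rtimes_\phi\ZZ$ can be exponential in the normalized entropy $n\log\lambda(\phi)$, whereas for surface bundles it is at most linear.

\subsection{Related work}

Small stretch factors in $\Out(F_n)$ have been studied without homological constraints. Algom-Kfir and Rafi \cite{ar} gave bounds of order $1/n$ for the least entropy of an expanding irreducible train track map, and described the mapping tori of maps with bounded normalized entropy. Andrew, Hillen, Lyman, and Pfaff \cite{ahlp} found the least stretch factor in rank three. Hillen \cite{hil} bounded the stretch factor below in terms of the number of folds. In another direction, Clay and Pettet \cite{cp} showed that every matrix in $\mathrm{GL}_n(\ZZ)$, $n\ge3$, is induced by a fully irreducible element. To our knowledge, the dependence of the least entropy on $k$ or on $c$ was not known.

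Several ideas used below come from earlier work. The counting in Lemma \ref{l:branch} follows Ham and Song \cite{hs} (compare \cite{hil}). Comparing a shortest loop with its image is the method of \cite{flm} for surfaces. In our examples we multiply a generator by a word chosen for the turns it takes, and build the Whitehead graph by pushing those turns forward under the direction map. This technique is developed by Pfaff in \cite[Section 4]{pf}. The main new ingredient is the volume estimate in Proposition \ref{p:volume}. It depends on the rank of $\phi_*-I$ and not on $n$.

\section{Preliminary definitions and notation}

Subsections \ref{ss:graphs} and \ref{ss:tt} set up the metric graphs and train track maps used for the lower bounds in Section \ref{s:lower}. Subsections \ref{ss:wh} and \ref{ss:sc} state the two criteria with which we check that the examples in Section \ref{s:upper} are fully irreducible. The main theorems are proved in Section \ref{s:main}. Logarithms are natural, and homology has real coefficients unless stated otherwise.

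\subsection{Metric graphs}\label{ss:graphs}

Graphs are finite and may be disconnected.

\begin{df}[Circles, bridges, and cores]
A \emph{circle} is a subgraph homeomorphic to $S^1$. A \emph{bridge} is an edge lying on no circle. The \emph{core} of a graph is the union of its immersed loops. If the edges have lengths $\ell(e)$, then $\vol$ is the total length and $\sys$ is the least length of a circle.
\end{df}

We identify $H_1$ of a graph with its space of $1$-cycles. A homology class then has a coefficient on each oriented edge, and this coefficient is zero on bridges. The homology of a subgraph is the subspace of cycles supported on it.

\begin{thm}[Bollob\'as--Szemer\'edi \cite{bs}]\label{t:bs}
There is an absolute constant $K\ge1$ such that every metric graph $\Delta$ with first Betti number $b\ge1$ satisfies
$$\sys\Delta\le K\,\frac{\log(b+1)}{b}\,\vol\Delta .$$
\end{thm}

The result in \cite{bs} concerns edges of unit length. The metric form follows by approximating the lengths by rationals and subdividing.

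\subsection{Train track maps}\label{ss:tt}

\begin{df}[Train track representatives]
Let $\Gamma$ be a connected graph with $\pi_1\Gamma$ identified with $F_n$. A \emph{train track representative} of $\phi$ is a homotopy equivalence $f\colon\Gamma\to\Gamma$ inducing $\phi$ and preserving the vertex set, all of whose positive iterates send edges to nontrivial reduced edge paths. Its \emph{transition matrix} has as entry $M_{e,e'}$ the number of times $f(e)$ crosses $e'$, in either direction. We call $f$ \emph{expanding irreducible} if $M$ is irreducible with Perron--Frobenius eigenvalue $\lambda>1$. In this case $\lambda$ depends only on $\phi$ and is the \emph{stretch factor} $\lambda(\phi)$. We give $\Gamma$ positive edge lengths satisfying
\begin{equation}\label{e:pf}
\lambda\,\ell(e)=\sum_{e'}M_{e,e'}\,\ell(e').
\end{equation}
\end{df}

By Bestvina and Handel \cite[Theorem 1.7 and its proof]{bh}, each fully irreducible $\phi$ has an expanding irreducible train track representative on a graph whose vertices have valence at least three. Such a graph has at most $3n-3$ edges. So in each rank there are only finitely many stretch factors below a given bound. The minima in the introduction are therefore attained, since the sets involved are nonempty by Proposition \ref{p:deep}.

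\subsection{Whitehead graphs}\label{ss:wh}

We need these only when $\Gamma$ is a rose.

\begin{df}[Turns and Whitehead graphs]
A \emph{direction} is an oriented edge, and $\bar e$ is the reverse of $e$. The \emph{direction map} $Df$ sends $e$ to the first edge of $f(e)$. A \emph{turn} is an unordered pair of directions, and a path containing $ee'$ \emph{takes} the turn $\{\bar e,e'\}$. The \emph{Whitehead graph} of $f$ has the directions as vertices. Its edges are the turns taken by the paths $f^j(e)$, for $e$ an edge and $j\ge1$.
\end{df}

We write $e\sim e'$ when $e$ and $e'$ lie in the same component of the Whitehead graph. The map $Df$ preserves this relation.

\begin{thm}[Kapovich {\cite[Theorem 1.2]{kap}}]\label{t:kap}
Suppose that $\phi$ has an expanding irreducible train track representative on the rose with connected Whitehead graph. If no primitive element of $F_n$ has a $\phi$-periodic conjugacy class, then $\phi$ is fully irreducible.
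\end{thm}

\subsection{Small cancellation over free products}\label{ss:sc}

Let $P$ be a free product of finitely many infinite cyclic groups. The \emph{syllables} of an element of $P$ are the factors in its normal form. We use the condition $C'(1/6)$ over $P$ as defined in \cite[Section V.9]{ls}, with lengths counted in syllables. By a theorem of Pankrat'ev \cite{pan} (see also \cite[Theorem 2.2]{ms}), the quotient of $P$ by finitely many relators satisfying $C'(1/6)$ is word hyperbolic.

\begin{lem}\label{l:sc}
Suppose that $F_n\rtimes_\phi\ZZ$ is the quotient of $P$ by finitely many cyclically reduced relators $R_i$. Suppose there is an $N\ge1$ such that
\begin{enumerate}
\item each string of $N$ consecutive syllables occurs in at most one position among all the cyclic words $R_i^{\pm1}$, and
\item each $R_i$ has more than $6(N+1)$ syllables.
\end{enumerate}
Then $\phi$ has no nontrivial periodic conjugacy class.
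\end{lem}

\begin{proof}
Apart from its first and last syllable, a piece consists of full syllables of the relators containing it. By (1), a piece thus has at most $N+1$ syllables. By (2), the condition $C'(1/6)$ holds, so the mapping torus is hyperbolic. A nontrivial periodic conjugacy class would give it a subgroup $\ZZ^2$.
\end{proof}

\section{Unachievable stretch factors}\label{s:lower}

\begin{nt}
Throughout this section $\phi\in\Out(F_n)$ is fully irreducible. We fix an expanding irreducible train track representative $f\colon\Gamma\to\Gamma$ with all valences at least three, and lengths as in (\ref{e:pf}). We write
$$\lambda=\lambda(\phi),\qquad \kappa=\kappa(\phi),\qquad m=n-\kappa=\operatorname{rank}(f_*-I),\qquad s=\sys\Gamma .$$
\end{nt}

\subsection{Edges covered more than once}

Let $B$ be the set of edges $e'$ with $\sum_eM_{e,e'}\ge2$. Every edge is covered at least once, and $B\neq\emptyset$ because $\lambda>1$. Summing (\ref{e:pf}) over all edges gives
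\begin{equation}\label{e:B}
\vol B\le(\lambda-1)\vol\Gamma .
\end{equation}

For $e\notin B$, let $\pi(e)$ be the unique edge whose image crosses $e$. The map $\pi$ has no periodic orbit. Indeed, no edge outside such an orbit would map over it, so by irreducibility the orbit would contain every edge, including those of $B$. Hence each edge $e$ has a \emph{depth} $j\ge0$ with $\pi^j(e)\in B$. We call $\pi^j(e)$ the \emph{root} of $e$.

If $f_*z=z$, then the coefficients of the cycle $z$ on $e$ and on $\pi(e)$ agree up to sign. So \emph{a fixed cycle that vanishes on a root vanishes on all edges with that root.}

\begin{lem}\label{l:branch}
We have $\log\lambda\ge\log(\kappa+2)/(6n)$.
\end{lem}

\begin{proof}
A fixed cycle is determined by its coefficients on $B$, so $|B|\ge\max\{\kappa,1\}$. Let $E$ be the number of edges and let $e_0$ be a shortest edge. By irreducibility we can list the edges as $e_0,\dots,e_{E-1}$ so that each $e_i$ with $i\ge1$ is crossed by the image of an earlier edge. Then $\ell(e_i)\le\lambda^i\ell(e_0)$, and (\ref{e:B}) gives
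$$|B|\,\ell(e_0)\le(\lambda-1)\vol\Gamma\le(\lambda^E-1)\,\ell(e_0).$$
Thus $\lambda^{3n}\ge|B|+1\ge\sqrt{\kappa+2}$.
\end{proof}

\begin{lem}\label{l:small}
If $\kappa\ge n/2$, then $\Gamma$ has a subgraph $Y$ with
$$b_1(Y)\ge n/4\qquad\text{and}\qquad\vol Y\le11\lambda^{10}(\lambda-1)\vol\Gamma .$$
\end{lem}

\begin{proof}
Let $Y$ be the union of the edges of depth at most $10$. The edges of depth $j+1$ lie in the image of those of depth $j$. So the edges of depth $j$ have total length at most $\lambda^j\vol B$, and the volume bound follows from (\ref{e:B}).

The root of an edge outside $Y$ is the root of at least $12$ edges. There are therefore fewer than $n/4$ such roots. The fixed cycles vanishing on all of them are supported in $Y$, and they form a space of dimension at least $\kappa-n/4$.
\end{proof}

\subsection{The volume estimate}

We grow $\Gamma$ from a single circle by applying $f$ repeatedly. At all but $2m$ steps, each new edge is covered with a definite excess, in a weighted sense. When $\lambda$ is small, these steps add little length in total.

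\begin{prop}\label{p:volume}
Suppose that $\lambda\le6/5$. Then every circle $\gamma\subset\Gamma$ satisfies
$$(\lambda-1)\vol\Gamma\le2\lambda^{2m+1}\ell(\gamma).$$
If $f(\gamma)$ meets $\gamma$, then $2m+1$ can be replaced by $m+1$.
\end{prop}

\begin{proof}
Set $\Delta_0=\gamma$. Given $\Delta_j$, let $\Theta_j=\Delta_j\cup f(\Delta_j)$ and let $\Delta_{j+1}$ be the core of $\Theta_j$. We call this passage \emph{step $j$}. Since $f$ is $\pi_1$-injective, each component of $\Theta_j$ contains a circle. So $\Theta_j$ deformation retracts to $\Delta_{j+1}$, and $\Delta_j\subset\Delta_{j+1}$.

Suppose that $\Delta_{j+1}=\Delta_j\ne\Gamma$. Then, up to homotopy, some power of $f$ maps a component of $\Delta_j$ into itself. The fundamental group of this component is a nontrivial proper free factor. An automorphism carrying a free factor into itself carries it onto itself, so this contradicts full irreducibility. Hence the sequence reaches $\Gamma$, and we stop it there.

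\smallskip
\noindent\emph{Exceptional steps.}
Call step $j$ \emph{homological} if $f_*H_1(\Delta_j)\not\subset H_1(\Delta_j)$. Call it \emph{merging} if two components of $\Delta_j$ lie in one component of $\Delta_{j+1}$. A step of either kind is \emph{exceptional}, and all other steps are \emph{ordinary}.

Let $W$ be the image of $f_*-I$, which has dimension $m$. If $z\in H_1(\Delta_j)$ and $f_*z\notin H_1(\Delta_j)$, then $f_*z-z$ lies in $W\cap H_1(\Delta_{j+1})$ but not in $W\cap H_1(\Delta_j)$. So at most $m$ steps are homological.

Call a component of $\Delta_{j+1}$ \emph{fresh} if it is disjoint from $\Delta_j$, and regard $\Delta_0$ as fresh. A fresh component of $\Delta_{j+1}$ comes from a component $C$ of $\Delta_j$ with $f(C)\cap\Delta_j=\emptyset$. It therefore appears only at a homological step. Moreover, $C$ must itself be fresh. Otherwise $C$ would contain a component $C'$ of $\Delta_{j-1}$, and a circle in $f(C')$ would lie in both $f(C)$ and $\Delta_j$. By induction, each step creates at most one fresh component.

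As $\Delta_0$ and $\Gamma$ are both connected, it follows that at most $m$ steps are merging. The number $q$ of exceptional steps thus satisfies $q\le2m$. If $f(\gamma)$ meets $\gamma$, then every $\Delta_j$ is connected, and $q\le m$.

\smallskip
\noindent\emph{Weights.}
Give the edges of $\gamma$ weight $\mu=1$. Give an edge added at step $j$ weight $\mu=\sqrt2$ if it is a bridge of $\Delta_{j+1}$, and weight $\mu=1$ otherwise. A bridge of $\Delta_j$ was already a bridge when it was added, so it has weight $\sqrt2$. Define
$$\nu_j(e')=\sum_{e\subset\Delta_j}\mu(e)M_{e,e'} .$$
We claim that each edge $e'$ added at step $j$ satisfies
\begin{equation}\label{e:claim}
\nu_j(e')\ge\mu(e'),\qquad\text{and}\qquad\nu_j(e')\ge\sqrt2\,\mu(e')\ \text{ if the step is ordinary.}
\end{equation}
If $f|_{\Delta_j}$ crosses $e'$ at least twice, then $\nu_j(e')\ge2\ge\sqrt2\,\mu(e')$. Otherwise it crosses $e'$ exactly once, within the image of an edge $e$. There are three cases.

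\begin{enumerate}
\item \emph{The edge $e$ lies on a circle $z\subset\Delta_j$.} Then $f_*z$ has coefficient $\pm1$ on $e'$. So the step is homological and $e'$ is not a bridge of $\Delta_{j+1}$. Hence $\nu_j(e')\ge1=\mu(e')$.
\item \emph{The edge $e$ is a bridge of $\Delta_j$ and $e'$ is not a bridge of $\Delta_{j+1}$.} Then $\nu_j(e')=\sqrt2=\sqrt2\,\mu(e')$.
\item \emph{Both are bridges.} Then $\nu_j(e')=\mu(e')$, and we must show that the step is exceptional. The edge $e$ separates its component of $\Delta_j$ into subgraphs $C_1$ and $C_2$, each containing a circle. Their images avoid the interior of $e'$ and are joined by $f(e)$, which crosses $e'$ once. They therefore lie on opposite sides of the bridge $e'$ of $\Theta_j$. If the step is not homological, then $0\neq f_*H_1(C_i)\subset H_1(\Delta_j)$, so both images meet $\Delta_j$. Thus $\Delta_j$ has components on both sides of $e'$, and the step is merging.
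\end{enumerate}
This proves (\ref{e:claim}).

\smallskip
\noindent\emph{Summation.}
Write $\sum_{e\subset\Delta_j}\mu(e)\ell(e)=S_j+T_j$. Here $T_j$ is the contribution of the edges added at ordinary steps, and $S_j$ is that of all other edges, including those of $\gamma$. The function $\nu_j$ is nondecreasing in $j$. So (\ref{e:pf}) and (\ref{e:claim}) give
\begin{equation}\label{e:ST}
\lambda(S_j+T_j)=\sum_{e'}\nu_j(e')\ell(e')\ge S_{j+1}-\ell(\gamma)+\sqrt2\,T_{j+1}.
\end{equation}
Since $\lambda T_j\le\sqrt2\,T_{j+1}$, we obtain $S_{j+1}\le\ell(\gamma)+\lambda S_j$. Now $S_0=\ell(\gamma)$, and $S_j$ changes only at the $q$ exceptional steps. If $S$ and $T$ denote the final values, then
$$(\lambda-1)S\le(\lambda^{q+1}-1)\,\ell(\gamma).$$
Applying (\ref{e:ST}) at the last step gives
$$(\sqrt2-\lambda)T\le\ell(\gamma)+(\lambda-1)S\le\lambda^{q+1}\ell(\gamma).$$
Finally, $\lambda\le6/5$ implies $\lambda-1\le\sqrt2-\lambda$. Hence $(\lambda-1)\vol\Gamma\le(\lambda-1)(S+T)\le2\lambda^{q+1}\ell(\gamma)$.
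\end{proof}

\subsection{Large fixed subspaces}

\begin{prop}\label{p:half}
If $\kappa\ge n/2$ and $\lambda\le6/5$, then
$$\lambda^{2m+11}\ge\frac{n}{88K\log(n+1)} .$$
\end{prop}

\begin{proof}
Take $Y$ from Lemma \ref{l:small}. Proposition \ref{p:volume}, applied to a shortest circle of $\Gamma$, gives $\vol Y\le22\lambda^{2m+11}s$. Theorem \ref{t:bs} gives $s\le\sys Y\le4K\log(n+1)\vol Y/n$. Combine the two and cancel $s$.
\end{proof}

For Theorem B we need the better exponent in Proposition \ref{p:volume}, and so a short circle that meets its image.

\begin{prop}\label{p:sharp}
If $n$ is sufficiently large, $m\le\sqrt n$, and $\lambda\le6/5$, then
$$\lambda^{m+1}\ge\frac{(\lambda-1)\,n}{48K\log(n+1)} .$$
\end{prop}

\begin{proof}
Put $g=12K\log(n+1)$. By Theorem \ref{t:bs} with unit edge lengths, each subgraph of $\Gamma$ with $b_1\ge n/4$ contains a circle with at most $g$ edges.

Delete the edges of $\Gamma$ that are longer than $2\vol\Gamma/n$. There are fewer than $n/2$ of them, so what remains has $b_1>n/2$. Now repeatedly delete the edges of a circle with at most $g$ edges. This produces $t\ge n/(4g)$ edge-disjoint circles $\gamma_1,\dots,\gamma_t$, which we order so that
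$$\ell(\gamma_1)\le\dots\le\ell(\gamma_t)\le2g\vol\Gamma/n .$$
By Proposition \ref{p:volume}, it suffices to show that some $f(\gamma_i)$ meets $\gamma_i$. Suppose that none does.

Choose a random edge $e_j$ in each $\gamma_j$, with probability proportional to length. Call a pair $i<j$ \emph{bad} if $f(\gamma_i)$ crosses $e_j$. For fixed $i$, the expected number of bad pairs is
$$\sum_{j>i}\frac{\vol(f(\gamma_i)\cap\gamma_j)}{\ell(\gamma_j)}\le\frac{\lambda\ell(\gamma_i)}{\ell(\gamma_i)}\le2 .$$
Fix a choice with at most $2t$ bad pairs. By Tur\'an's theorem, some set of at least $t/5$ indices contains no bad pair. For $i,j$ in this set, the coefficients of $f_*\gamma_i-\gamma_i$ on $e_j$ form a triangular matrix with diagonal entries $\pm1$. Hence $m\ge t/5\ge n/(20g)$. This contradicts $m\le\sqrt n$ for large $n$.
\end{proof}

\subsection{The Johnson filtration}

\begin{prop}\label{p:johnson}
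If $\phi\in J_c(n)$ with $c\ge1$, then $\lambda\ge3$ and $c+1\le2K^2\lambda^3$.
\end{prop}

\begin{proof}
Let $\gamma$ be an oriented circle of length $s$. Let $\delta$ be the immersed loop homotopic to $f(\gamma)$, and let $\Theta$ be its image. Then $\ell(\delta)\le\lambda s$. The loops $\gamma$ and $\delta$ are homologous and represent primitive conjugacy classes. These classes are distinct, by full irreducibility. Being homologous to $\gamma$, the loop $\delta$ crosses every edge of $\gamma$, and it crosses every other edge of $\Theta$ at least twice. So $\ell(\delta)\ge2\vol\Theta-s$.

A primitive element of $F_n$ is primitive in each subgroup containing it. By a theorem of Nielsen, homologous primitive elements in a free group of rank at most two are conjugate. Hence $b_1(\Theta)\ge3$.

Take a connected subgraph of $\Theta$ with $b_1=3$. It is planar, because $b_1(K_{3,3})=4$ and $b_1(K_5)=6$. Its embedding in the sphere has four faces, and the boundary of each contains a circle. Thus $4s\le2\vol\Theta$, so $\ell(\delta)\ge3s$ and $\lambda\ge3$.

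Now put $b=b_1(\Theta)$. Since $\vol\Theta\le\lambda s$, Theorem \ref{t:bs} gives $\sqrt b\le b/\log(b+1)\le K\lambda$. Also, $\delta$ crosses each oriented edge at most $\lambda$ times, since successive crossings cut $\delta$ into loops of length at least $s$. Choose a maximal tree of $\Gamma$ that contains maximal trees of $\gamma$ and of $\Theta$. In the associated basis $z_1,\dots,z_n$, the loop $\gamma$ is a single letter, and $\delta$ is a cyclically reduced word of length at most $2\lambda b\le2K^2\lambda^3$.

The word $\delta$ is not a power of a letter, since it is homologous to $\gamma$ and different from it. So, up to conjugacy,
$$\delta=z_{i_1}^{n_1}\cdots z_{i_\sigma}^{n_\sigma},\qquad 2\le\sigma\le2K^2\lambda^3,$$
with nonzero exponents and with cyclically adjacent indices distinct.

Consider the Magnus expansion $z_i\mapsto1+Z_i$ into noncommutative power series. Let $\chi(u)$ be the sum of the coefficients, in the expansion of $u$, of the distinct cyclic rotations of $Z_{i_1}\cdots Z_{i_\sigma}$. Then $\chi$ is a conjugacy invariant and $\chi(\gamma)=0$. None of these rotations has two equal adjacent variables. In the expansion of $\delta$, such a monomial must therefore take one variable from each of the $\sigma$ factors. So $\chi(\delta)=n_1\cdots n_\sigma\ne0$.

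If $\sigma\le c$, then $\chi$ factors through $F_n/F_n^{(c+1)}$, where $\gamma$ and $\delta$ are conjugate. This is impossible, so $c+1\le\sigma$.
\end{proof}

\section{Construction strategies}\label{s:upper}

\subsection{The common plan}

Each example is an automorphism, viewed as a map of the rose. It moves most generators one place along a chain, and returns the last generator of the chain to the first one multiplied by a chosen word. To apply Theorem \ref{t:kap}, we choose the words so that
\begin{enumerate}
\item the map is an expanding irreducible train track map,
\item its Whitehead graph is connected, and
\item no primitive conjugacy class is periodic.
\end{enumerate}
Strategy I uses one chain and produces elements of $J_c(n)$. Strategy II uses many chains and produces large fixed subspaces at small entropy.

\subsection{Strategy I: one chain}

Let $w(a,b)$ be a reduced word of length $|w|$ that begins with $b$ and ends with $a$. Assume that the turns taken by $w$ connect the four directions $a,\bar a,b,\bar b$. For $n\ge3$, define an automorphism of $F(x_1,\dots,x_n)$ by
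$$\rho_w=\begin{cases}x_j\mapsto x_{j+1}&(j<n)\\ x_n\mapsto x_1\,w(x_2,x_3).\end{cases}$$

\begin{lem}\label{l:rho}
The map $\rho=\rho_w$ is an expanding irreducible train track map with connected Whitehead graph, and $\lambda(\rho^n)\le(1+|w|)^{n/(n-2)}$. If $w\in F(a,b)^{(c+1)}$, then $\rho^n\in J_c(n)$.
\end{lem}

\begin{proof}
The map $D\rho$ cyclically permutes $x_1,\dots,x_n$, cyclically permutes $\bar x_2,\dots,\bar x_n$, and sends $\bar x_1$ to $\bar x_2$. So $\{\bar x_1,\bar x_n\}$ is the only pair of distinct directions identified by an iterate of $D\rho$. This turn is not taken by $\rho(x_n)$, so $\rho$ is a train track map. It is visibly expanding irreducible.

By the hypothesis on $w$, we have $x_2\sim\bar x_2\sim x_3$. Applying $D\rho$ repeatedly shows that all $x_j$ are equivalent and that $\bar x_j\sim x_j$ for $j\ge2$. The first turn of $\rho(x_n)$ gives $\bar x_1\sim x_3$. So the Whitehead graph is connected.

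Let $\theta=\lambda(\rho)$. In (\ref{e:pf}) we can take $\ell(x_j)=\theta^{j-1}$, and the equation for $x_n$ gives $\theta^n\le(1+|w|)\theta^2$. This yields the bound on $\lambda(\rho^n)=\theta^n$. Finally, if $w\in F(a,b)^{(c+1)}$, then $\rho$ acts on $F_n/F_n^{(c+1)}$ by cyclically permuting the $n$ generators.
\end{proof}

\begin{prop}\label{p:deep}
For all $n\ge3$ and $c\ge1$, the group $J_c(n)$ contains a fully irreducible element with stretch factor at most $(2c+2)^{126}$.
\end{prop}

\begin{proof}
Start with the pair $(a,b)$ and repeatedly replace $(u,v)$ by $([u,v],[u,v^{-1}])$. Each pair freely generates a group of rank two. After $j$ replacements, its members lie in $F(a,b)^{(2^j)}$ and have length at most $4^j$. So there is a nontrivial $w_0\in F(a,b)^{(c+1)}$ with $|w_0|<(2c+2)^2$.

After cyclically reducing, rotating, and inverting generators, we may assume that $w_0$ begins with $b$ and ends with $a$. Its exponent sums vanish, so it has $\sigma\ge4$ syllables. Put $Q=|w_0|+1$ and
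$$w=\prod_{i=1}^{20}w_0\big(a^{Q^i},b^{Q^i}\big).$$
Then $w\in F(a,b)^{(c+1)}$ and $|w|<Q^{21}$. The word $w$ takes the turns $\{a,\bar a\}$ and $\{b,\bar b\}$, and also a turn joining these two pairs. So Lemma \ref{l:rho} applies, giving $\rho_w^n\in J_c(n)$ and $\lambda(\rho_w^n)\le Q^{63}$.

It remains to exclude periodic conjugacy classes. With $x=x_1$, the mapping torus of $\rho_w$ is the quotient of $\langle t\rangle*\langle x\rangle$ by
$$R=x\cdot w(txt^{-1},\,t^2xt^{-2})\cdot t^nx^{-1}t^{-n}.$$
The cyclic word $R$ has $40\sigma+4$ syllables. Its $x$-syllables are $x$, then twenty blocks of $\sigma$ syllables each, then $x^{-1}$. The exponents in the $i$-th block have absolute value in $[Q^i,Q^{i+1})$.

A string of $N=4\sigma+6$ consecutive syllables of $R^{\pm1}$ contains $2\sigma+3$ $x$-syllables. It therefore contains a passage between blocks $i$ and $i+1$ for some $i$. The sizes of the exponents reveal $i$ and the direction of the passage, and hence the position of the string. Since $40\sigma+4>6(N+1)$, Lemma \ref{l:sc} applies. By Theorem \ref{t:kap}, $\rho_w$ is fully irreducible, and so is $\rho_w^n$.
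\end{proof}

When $c=1$ and $n\ge7$, a single commutator is enough.

\begin{prop}\label{p:five}
Let $n\ge7$ and $w=ba^{-1}b^{-1}a$. Then $\rho_w^n$ is a fully irreducible element of $\IA_n$ with stretch factor at most $5^{n/(n-2)}$.
\end{prop}

\begin{proof}
The word $w$ takes the turns $\{\bar b,\bar a\}$, $\{a,\bar b\}$, and $\{b,a\}$, so Lemma \ref{l:rho} applies. By Theorem \ref{t:kap}, it suffices to show that $\Psi=\rho_w^n$ has no periodic primitive conjugacy class.

Let $H=H_1(F_n;\ZZ)$ and identify $F_n^{(2)}/F_n^{(3)}$ with $\Lambda^2H$. The map $u\mapsto u^{-1}\Psi(u)$ induces the Johnson homomorphism $\tau\colon H\to\Lambda^2H$ of $\Psi$, and that of $\Psi^r$ is $r\tau$. From $\Psi(x_i)=x_i\,w(\rho_w^{i-1}x_2,\rho_w^{i-1}x_3)$ we get $\tau(x_i)=x_{i+1}\wedge x_{i+2}$, with indices modulo $n$.

Suppose that $\Psi^r(u)$ is conjugate to $u$ for some $r\ge1$, and let $z=\sum z_ix_i\in H$ be the class of $u$. Then $r\tau(z)\in z\wedge H$, so $z\wedge\tau(z)=0$. As $n\ge7$, the coefficient of $x_i\wedge x_{i+4}\wedge x_{i+5}$ in $z\wedge\tau(z)$ is $z_iz_{i+3}$. The coefficient of $x_i\wedge x_{i+1}\wedge x_{i+2}$ is $z_i^2+z_{i-1}z_{i+2}$. Both vanish for all $i$, so $z=0$ and $u$ is not primitive.
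\end{proof}

\subsection{Strategy II: many chains}

Fix integers $h\ge2$, $p\ge1$, and $q\ge3$. Let $n=hp+q$, and give $F_n$ the basis
$$x_{i,j}\quad(1\le i\le h,\ 0\le j<p),\qquad\qquad y_j\quad(0\le j<q).$$
Put $d=\lceil\log_2(h+1)\rceil\ge2$. For $0\le i\le h$, let $\beta_1(i),\beta_2(i),\dots$ be the $d$ binary digits of $i$, repeated periodically. Define
$$u_i=\prod_{r=1}^{20d}y_1^{\,r+1}\,y_2^{\,2+\beta_r(i)} .$$
These are positive words of length at most $440d^2$. Set
$$\Phi=\begin{cases}
x_{i,j}\mapsto x_{i,j+1}&(j<p-1)\\
x_{i,p-1}\mapsto x_{i,0}\,u_i\\
y_j\mapsto y_{j+1}&(j<q-1)\\
y_{q-1}\mapsto y_0\,u_0\,(x_{1,0}u_1)\cdots(x_{h,0}u_h).
\end{cases}$$
The image of $\Phi$ contains every generator with $j\ge1$. It thus contains the $u_i$, then the $x_{i,0}$, and then $y_0$. So $\Phi$ is surjective, and hence an automorphism.

\begin{prop}\label{p:many}
The outer class $\phi$ of $\Phi$ is fully irreducible, $\kappa(\phi)\ge h-1$, and
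\begin{equation}\label{e:upper}
\lambda(\phi)^{q-2}\le440\,d^2\,(h+2)\,(1+q/p).
\end{equation}
\end{prop}

\begin{proof}
\emph{Fixed homology.}
The map $\Phi_*-I$ sends the $h+1$ independent classes $y_1$ and $\sum_jx_{i,j}$, $1\le i\le h$, into the span of $y_1$ and $y_2$. So its kernel has dimension at least $h-1$.

\smallskip
\noindent\emph{The train track map.}
Since $\Phi$ is positive, it is a train track map. Each generator has an iterate containing $y_{q-1}$, and $\Phi(y_{q-1})$ contains the first generator of every chain. So $\Phi$ is expanding irreducible.

The word $u_0$ gives $y_1\sim\bar y_1\sim y_2$. Applying $D\Phi$ shows that all $y_j$ are equivalent and that $\bar y_j\sim y_j$ for $j\ge1$. The path $\Phi(y_{q-1})$ also takes the turns $\{\bar y_0,y_1\}$, $\{\bar y_2,x_{i,0}\}$, and $\{\bar x_{i,0},y_1\}$. Now $D\Phi$ maps the set of directions $y_j,\bar y_j$ into itself. So the images of the last two turns join every $x_{i,j}$ and $\bar x_{i,j}$ to this set. The Whitehead graph is therefore connected.

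\smallskip
\noindent\emph{Periodic conjugacy classes.}
Write $y=y_0$ and $x_i=x_{i,0}$. The mapping torus is the quotient of $\langle t\rangle*\langle y\rangle*\langle x_1\rangle*\dots*\langle x_h\rangle$ by the relators
$$R_i=x_i\,u_i\,t^px_i^{-1}t^{-p}\quad(1\le i\le h),\qquad R_0=y\,u_0\,t^p\,x_1\cdots x_h\,t^{q-p}\,y^{-1}t^{-q}.$$
Here $y_j=t^jyt^{-j}$, and we have used the $R_i$ to rewrite $R_0$.

The \emph{body} of $u_i$ is the part from its first $y$-syllable to its last. It consists of the $20d$ triples $y^{r+1}\,t\,y^{2+\beta_r(i)}$, separated by syllables $t^{-1}$. Each relator contains one body, and syllables $y^e$ with $|e|\ge2$ occur only in bodies.

Any $4d+2$ consecutive syllables of a body, or of its inverse, contain $d$ consecutive triples. They determine their position among the $R_i^{\pm1}$, as follows. The signs of the $y$-exponents give the orientation. The $t$-exponents then mark off the triples. The first exponent of a triple gives $r$, and the last exponents of the $d$ triples give all the digits of $i$.

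Consider a string of $N=8d+9$ consecutive syllables of a relator. For $i\ge1$, the relator $R_i$ has at most five syllables outside its body. A string in $R_i$ thus contains $4d+2$ consecutive syllables of the body. A string in $R_0$ may contain a pair $x_ix_{i+1}$, which occurs only once among the relators and their inverses. If it does not, then all but at most eight of its syllables form a single segment of the body. In each case its position is determined, and the same holds for inverses.

Each relator has at least $80d$ syllables, and $80d>6(N+1)$ because $d\ge2$. By Lemma \ref{l:sc} and Theorem \ref{t:kap}, $\phi$ is fully irreducible.

\smallskip
\noindent\emph{The stretch factor.}
Write $\lambda=\lambda(\phi)$ and normalize (\ref{e:pf}) so that $\ell(y_j)=\lambda^j$. Then $\ell(u_i)\le440d^2\lambda^2$, and
$$\lambda^p\ell(x_{i,0})=\ell(x_{i,0})+\ell(u_i),\qquad\lambda^q=1+\ell(u_0)+\sum_{i=1}^h\big(\ell(x_{i,0})+\ell(u_i)\big).$$
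The second equation gives $\lambda^q\ge3$, so $\lambda^p-1\ge p\log\lambda\ge p/q$. The first then gives $\ell(x_{i,0})\le(q/p)\,\ell(u_i)$. Substituting this into the second proves (\ref{e:upper}).
\end{proof}

\section{Least stretch factors in rank $n$}\label{s:main}

We now combine the two preceding sections.

\begin{thm}[Theorem A]\label{t:A}
For all $n\ge3$ and $0\le k\le n$,
$$L(k,n)\asymp\min\Big\{1,\ \frac{\log(k+2)}{n-k+1}\Big\}.$$
\end{thm}

\begin{proof}
\emph{Lower bound.}
Let $\phi$ be fully irreducible with $\kappa(\phi)\ge k$, and write $\lambda=\lambda(\phi)$. If $k<n/2$, then Lemma \ref{l:branch} gives
$$\log\lambda\ge\frac{\log(k+2)}{12(n-k+1)} .$$
Suppose that $k\ge n/2$. Fix $n_0$ so that the right side in Proposition \ref{p:half} is at least $\sqrt{n+2}$ whenever $n\ge n_0$. If $\lambda>6/5$, or if $n<n_0$, then $\log\lambda$ exceeds a positive absolute constant, in the second case by Lemma \ref{l:branch}. Otherwise Proposition \ref{p:half} gives
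$$\log\lambda\ge\frac{\log(n+2)}{4(n-k)+22}\ge\frac{\log(k+2)}{22(n-k+1)} .$$

\noindent\emph{Upper bound.}
Proposition \ref{p:deep} with $c=1$ bounds $L(k,n)\le L(n,n)$ by an absolute constant. It remains to show that $L(k,n)=O(\log(k+2)/(n-k+1))$. For $n-k\le11$ the constant bound already does this.

Suppose that $k\ge1$ and $n-k\ge11$. Apply Proposition \ref{p:many} with
$$h=k+1,\qquad p=1+\Big\lfloor\frac{n-h}{2h}\Big\rfloor,\qquad q=n-hp .$$
Then $(n-h)/2\le q\le n-h$. It follows that $q/p<2h$ and $q-2\ge(n-k+1)/4$. Since $d\le h$, the right side of (\ref{e:upper}) is bounded by a fixed power of $k+2$, as required. Finally, for $k=0$ and $n\ge12$, use $L(0,n)\le L(1,n)$.
\end{proof}

\begin{thm}[Theorem B]
If $n\to\infty$, $(n-k)/\log n\to\infty$, and $n-k=n^{o(1)}$, then $(n-k)L(k,n)/\log n\to1$.
\end{thm}

\begin{proof}
Apply Proposition \ref{p:many} with $h=k+1$, $p=1$, and $q=n-k-1$. As $d=O(\log n)$, the right side of (\ref{e:upper}) is $n^{1+o(1)}$. So
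$$(n-k-3)\,L(k,n)\le(1+o(1))\log n .$$

Let $\phi$ attain $L(k,n)$ and write $\lambda=\lambda(\phi)$. The bound just proved shows that $\lambda\to1$, so Proposition \ref{p:sharp} applies for large $n$. By Theorem \ref{t:A}, we have $\lambda-1\ge\log\lambda\ge n^{-o(1)}$. Hence $\lambda^{n-k+1}\ge n^{1-o(1)}$, that is,
$$(n-k+1)\,L(k,n)\ge(1-o(1))\log n .$$
Since $n-k\to\infty$, the two estimates prove the theorem.
\end{proof}

\begin{thm}[Theorem C]
For all $n\ge3$ and $c\ge1$, we have $\log\lambda_c(n)\asymp\log(c+1)$ and $\lambda_1(n)\ge3$. For $n\ge7$, we have $\lambda_1(n)\le5^{n/(n-2)}$.
\end{thm}

\begin{proof}
By Proposition \ref{p:johnson}, $\lambda_c(n)\ge3$ and
$$\log(c+1)\le\log(2K^2)+3\log\lambda_c(n)\le\big(\log(2K^2)+3\big)\log\lambda_c(n).$$
By Proposition \ref{p:deep}, $\log\lambda_c(n)\le252\log(c+1)$. The last assertion is Proposition \ref{p:five}.
\end{proof}

\begin{thebibliography}{AHLP}

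\bibitem[ALM]{alm} I. Agol, C. J. Leininger, and D. Margalit, \emph{Pseudo-Anosov stretch factors and homology of mapping tori}, J. Lond. Math. Soc. (2) \textbf{93} (2016); arXiv:1409.6983.

\bibitem[AR]{ar} Y. Algom-Kfir and K. Rafi, \emph{Mapping tori of small dilatation irreducible train-track maps}, arXiv:1209.5635.

\bibitem[AHLP]{ahlp} N. Andrew, P. Hillen, R. A. Lyman, and C. Pfaff, \emph{Low complexity among principal fully irreducible elements of $\Out(F_3)$}, arXiv:2405.03681.

\bibitem[BH]{bh} M. Bestvina and M. Handel, \emph{Train tracks and automorphisms of free groups}, Ann. of Math. (2) \textbf{135} (1992), 1--51.

\bibitem[BS]{bs} B. Bollob\'as and E. Szemer\'edi, \emph{Girth of sparse graphs}, J. Graph Theory \textbf{39} (2002), 194--200.

\bibitem[CP]{cp} M. Clay and A. Pettet, \emph{Current twisting and nonsingular matrices}, Comment. Math. Helv. \textbf{87} (2012).

\bibitem[FLM]{flm} B. Farb, C. J. Leininger, and D. Margalit, \emph{The lower central series and pseudo-Anosov dilatations}, Amer. J. Math. \textbf{130} (2008), 799--827.

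\bibitem[HS]{hs} J.-Y. Ham and W. T. Song, \emph{The minimum dilatation of pseudo-Anosov 5-braids}, Experiment. Math. \textbf{16} (2007), 167--179.

\bibitem[Hil]{hil} P. Hillen, \emph{Latent symmetry of graphs and stretch factors in $\Out(F_r)$}, arXiv:2409.19446.

\bibitem[Kap]{kap} I. Kapovich, \emph{Detecting fully irreducible automorphisms: a polynomial time algorithm}, with an appendix by M. C. Bell, Exp. Math. \textbf{28} (2019); arXiv:1609.03820.

\bibitem[LS]{ls} R. C. Lyndon and P. E. Schupp, \emph{Combinatorial Group Theory}, Springer, 1977.

\bibitem[MS]{ms} A. Martin and M. Steenbock, \emph{A combination theorem for cubulation in small cancellation theory over free products}, Ann. Inst. Fourier \textbf{67} (2017); arXiv:1409.3678.

\bibitem[Pan]{pan} A. E. Pankrat'ev, \emph{Hyperbolic products of groups}, Moscow Univ. Math. Bull. \textbf{54} (1999), no. 2.

\bibitem[Pen]{pen} R. C. Penner, \emph{Bounds on least dilatations}, Proc. Amer. Math. Soc. \textbf{113} (1991), 443--450.

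\bibitem[Pfa]{pf} C. Pfaff, \emph{Ideal Whitehead graphs in $\Out(F_r)$ III: Achieved graphs in rank 3}, arXiv:1301.7080.

\end{thebibliography}

\end{document}
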